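\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\def\M{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\la{\lambda}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\wt}{wt}
\def\SheafCone{\mathop{\mathcal{C}\!\mathit{one}}\nolimits}
\def\SheafIsom{\mathop{\mathcal{I}\!\mathit{som}}\nolimits}
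\newcommand{\CW}{\SheafCone^W(\underline{X}^G_\QQ)}

\title{A direct proof of the classification of reductive monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Chi's theorem that rigidified reductive monoids over an arbitrary base scheme are parametrized by the scheme of Weyl cones. The monoid attached to a cone is defined by an explicit formula, and its properties are deduced from the Cartan decomposition and Weyl's dimension formula. Nakayama's lemma then shows that every reductive monoid is locally of this form. The proof uses neither canonical bases nor any previous classification of monoids, even over a field.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this article is to give a direct proof of the classification of reductive monoids over an arbitrary base scheme, due to Chi \cite{Chi}. That theorem extends the results of Renner \cite{Renner}, Vinberg \cite{Vinberg} and Rittatore \cite{Rittatore} over algebraically closed fields. Chi obtains it by descent from the classification of split monoids over connected schemes by Chi and Jacques \cite{CJ}. As the introduction of \cite{CJ} explains, both existence and uniqueness in the split case rest in turn on a companion paper, which uses Lusztig's canonical bases. The argument below replaces this whole chain.

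\subsection{Main results}
Let $G$ be a reductive group scheme over a scheme $S$. Theorem \ref{thm:main}, which is the main theorem of \cite{Chi}, says that the functor of isomorphism classes of rigidified reductive $G$-monoids is represented by the scheme of Weyl cones of $G$, compatibly with the partial orders and with automorphisms of $G$. No hypothesis is made on $G$ or on $S$.

The idea is as follows. Suppose that $G$ is split over a ring $R$, with split maximal torus $T$ and weight lattice $X$. Each $f\in R[G]$ has an expansion
\[f(gth)=\sum_{\chi\in X}f_\chi(g,h)\,\chi(t),\qquad g,h\in G,\quad t\in T.\]
To a Weyl cone $C\subset X_\QQ$ we attach the algebra
\[R[G]_C=\{f\in R[G]\mid f_\chi=0\text{ for all }\chi\notin C\}.\]
The classification comes from three observations.
\begin{enumerate}
\item The formation of $R[G]_C$ commutes with base change. This is a dimension count (Proposition \ref{prop:base-change}).
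\item Over $\ZZ$ or a field, $R[G]_C$ is the normalization of an algebra of matrix coefficients. This follows in a few lines from the Cartan decomposition (Proposition \ref{prop:normalization}). It gives at once finite generation over $\ZZ$, normality of the fibers, and the classification over algebraically closed fields.
\item In a family of reductive monoids, the cone generated by the weights of $T$ on the coordinate ring is locally constant. This is Nakayama's lemma (Theorem \ref{thm:local}).
\end{enumerate}
By (3), the coordinate ring of any reductive monoid is locally \emph{contained} in some $R[G]_C$, and equality can be tested on geometric fibers. So nonreduced, nonnoetherian and disconnected bases need no separate treatment. The case of a nonsplit group follows by twisting.

\subsection{Plan of the article}
In \S\ref{sec:review} we state the results that we quote and recall the definitions. Section \ref{sec:split} treats split groups and contains the substance of the proof. In \S\ref{sec:cone-scheme} we recall the scheme of Weyl cones, and in \S\ref{sec:general} we deduce the general theorem. Section \ref{sec:examples} illustrates the formula for $R[G]_C$ in two cases.

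\subsection{General notations and conventions}
Rings are commutative. We write $R[Y]$ for the coordinate ring of an affine $R$-scheme $Y$, and $\cO_S[Y]$ for the corresponding sheaf of algebras when $Y$ is affine over $S$. The constant $S$-scheme with fiber a set $E$ is $\underline{E}_S$. A geometric point is the spectrum of a separably closed field. Identities between functions are understood on points with values in arbitrary algebras. Groups and monoids act on their coordinate rings by right translation: $(h\cdot f)(x)=f(xh)$.

\subsection{Related work}
The statement of Theorem \ref{thm:main} and the definition in \S\ref{sec:cone-scheme} are Chi's. The principle that a reductive monoid is determined by the closure of a maximal torus is Renner's. The preliminary Lemma \ref{lem:subalgebra} and the intersection argument for the coproduct in Theorem \ref{thm:existence} follow \cite[\S2.1]{CJ}; we include their proofs.

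The spaces $R[G]_P$ used below are a form of Donkin's truncated coordinate coalgebras \cite{Donkin}. Proposition \ref{prop:base-change} is known in substance from that theory, and our proof uses the easy half of the Donkin--Koppinen filtration \cite{Donkin,Koppinen}. Over an algebraically closed field, the description of the coordinate ring of a reductive monoid as such a truncation goes back to Vinberg \cite{Vinberg} and Doty \cite{Doty}. Studying valuations on $G$ through one-parameter subgroups is a method of Luna and Vust \cite{LV}; see also Murphy \cite{Murphy} for affine embeddings in characteristic zero. A realization of split reductive monoids over normal domains as normalized closures in matrix monoids is proved in \cite{CJ}. Here a statement of that kind is proved first and drives the classification. For other constructions of integral models, see \cite{BaoSong} for embeddings of symmetric spaces and \cite{Nath} for the Vinberg monoid.

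Our contribution is to show that these classical tools suffice over every base. One point that helps is the choice of invariant. In \cite{CJ} it is read off from the functions on the fibers that are invariant under a pair of opposite maximal unipotent subgroups. We use the weight spaces of $T$, which are direct summands and so commute with all base change.

\section{Review of reductive group schemes and monoids}\label{sec:review}
\subsection{Split groups and their representations}\label{sec:reps}
Let $G$ be a split reductive group over $\ZZ$, with split maximal torus $T$ and opposite Borel subgroups $B,B^-$ containing $T$. We use the same letters for their base changes. Let $X$ be the character group of $T$, let $X_\QQ=X\otimes\QQ$, and let $W$ be the Weyl group, with longest element $w_0$. The roots of $B$ are taken to be positive; this defines the dominance order on $X$ and the set $X^+$ of dominant weights. The abelian group $\ZZ[G]$ is free, because it embeds in the coordinate ring of the big cell.

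Let $R$ be $\ZZ$ or a field. A \emph{representation} $V$ over $R$ will always be finite free over $R$. Its \emph{matrix coefficients} are the functions $x\mapsto\ell(xv)$ with $v\in V$ and $\ell\in V^*$, and we write $A(V)$ for the $R$-algebra that they generate. For any flat affine monoid scheme $H$ of finite type over $R$,
\begin{equation}\label{eq:generating-rep}
\text{some subrepresentation $V\subset R[H]$ generates $R[H]$ as an algebra, and then $A(V)=R[H]$.}
\end{equation}
Indeed, each finite subset of $R[H]$ lies in a finitely generated subcomodule $V$ \cite[\S1.5]{Serre}, and each $f\in V$ is a matrix coefficient of $V$, since $f(x)=(x\cdot f)(1)$.

For $\la\in X^+$ fix a $G$-stable lattice $V_\la$ in the irreducible representation of $G_\QQ$ of highest weight $\la$, and let $d_\la$ be its rank. The representations $V_\la\otimes\QQ$ are absolutely irreducible and pairwise nonisomorphic. The weights of $V_\la$ include $W\la$ and lie in the convex hull of $W\la$. By duality $d_{-w_0\la}=d_\la$. We use two further standard theorems about $G$.

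\begin{theo}[Weyl's dimension formula {\cite[II.5.11]{Jantzen}}]\label{thm:Weyl}
For every field $k$ and every $\la\in X^+$, the space
\[H^0_k(\la)=\{\varphi\in k[G]\mid\varphi(gb)=\la(b)^{-1}\varphi(g)\text{ for }b\in B^-\}\]
has dimension $d_\la$.
\end{theo}
In positive characteristic this is the usual consequence of Kempf's vanishing theorem.

\begin{theo}[Cartan decomposition; see {\cite[Theorem 4.1 and Remark 3.5]{AHH}}]\label{thm:Cartan}
For every discrete valuation ring $O$ with fraction field $K$, we have $G(K)=G(O)\,T(K)\,G(O)$.
\end{theo}

\subsection{Facts from algebraic geometry}
We also use the following general results.
\begin{enumerate}
\item[(F1)] The normalization of a domain that is finitely generated over $\ZZ$ or over a field is finite over that domain \cite[Tag 0335]{Stacks}.
\item[(F2)] A morphism between flat $S$-schemes of finite presentation is an open immersion (resp. an isomorphism) if it is one over the algebraic closure of each residue field of $S$ \cite[17.9.5]{EGA}.
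\item[(F3)] If an open subscheme of a flat $S$-scheme of finite presentation is schematically dense in every fiber, then it is schematically dense after every base change \cite[11.10.10]{EGA}.
\item[(F4)] The units of an affine monoid scheme of finite type over a field form an open subscheme \cite[II, \S2, 3.6]{DG}.
\end{enumerate}

\subsection{Reductive monoids}
In this subsection $G$ is any reductive group scheme over a scheme $S$.
\begin{defi}
A \emph{reductive monoid} over $S$ is an affine, flat, finitely presented monoid scheme $\M$ over $S$ whose geometric fibers are integral and normal and whose unit group $\M^\times$ is a reductive group scheme. A \emph{rigidified reductive $G$-monoid} is a reductive monoid $\M$ together with an isomorphism $\iota\colon G\xrightarrow{\sim}\M^\times$.

For an $S$-scheme $S'$, let $\Mon_G^\circ(S')$ be the set of isomorphism classes of rigidified reductive $G_{S'}$-monoids. We write $(\M,\iota)\le(\M',\iota')$ if some monoid morphism $\M\to\M'$ carries $\iota$ to $\iota'$. An element $\delta\in\Aut_G(S')$ acts by $(\M,\iota)\mapsto(\M,\iota\circ\delta^{-1})$. Let $\Mon_G(S')$ be the set of isomorphism classes of reductive monoids over $S'$ with unit group isomorphic to $G_{S'}$.
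\end{defi}
Two rigidifications of the same monoid differ by an automorphism of the group, so
\begin{equation}\label{eq:orbits}
\Mon_G(S')=\Aut_G(S')\backslash\Mon_G^\circ(S').
\end{equation}

\begin{lem}\label{lem:subalgebra}
Let $(\M,\iota)$ be a rigidified reductive $G$-monoid over $S$.
\begin{enumerate}
\item The map $\iota\colon G\to\M$ is an open immersion, and $\cO_S[\M]\to\cO_S[G]$ is injective after every base change.
\item The subalgebra $\cO_S[\M]\subset\cO_S[G]$ determines the class of $(\M,\iota)$, and the relation $\le$ is reverse inclusion of subalgebras.
\item The presheaf $\Mon_G^\circ$ is a sheaf of posets on the big \'etale site of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first assertion follows from (F4) and (F2). The second follows from (F3), because the fibers of $\M$ are integral.

(2) Put $\cA=\cO_S[\M]$. By flatness $\cA\otimes\cA$ embeds in $\cO_S[G]\otimes\cO_S[G]$. So the coproduct and counit of $\cA$ are restrictions of those of $\cO_S[G]$, and every inclusion between two such subalgebras respects them.

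(3) Let $\Delta$ be the coproduct of $G$. By (2), $\Mon_G^\circ(S')$ is the set of quasi-coherent subalgebras $\cA\subset\cO_{S'}[G]$ such that $\cA$ is flat and finitely presented with integral normal geometric fibers, $\Delta(\cA)\subset\cA\otimes\cA$, and $G_{S'}\to(\Spec\cA)^\times$ is an isomorphism. Quasi-coherent subalgebras descend along \'etale covers. The listed conditions and the relation of inclusion are \'etale local.
\end{proof}

\section{Split reductive monoids}\label{sec:split}
Throughout this section $G$ is split over $\ZZ$, with the notation of \S\ref{sec:reps}.

\subsection{Functions with weights in a cone}
\begin{defi}
A \emph{Weyl cone} is a $W$-stable, finitely generated convex cone $C\subset X_\QQ$ that spans $X_\QQ$. The set $\Cone^W(X_\QQ)$ of Weyl cones is ordered by reverse inclusion.
\end{defi}

\begin{defi}
Let $R$ be a ring. The product map $G\times T\times G\to G$ gives a ring homomorphism
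\begin{equation}\label{eq:expansion}
R[G]\to R[G\times G][X],\qquad f\mapsto f(gth)=\sum_{\chi\in X}f_\chi(g,h)\,\chi(t).
\end{equation}
Let $\wt(f)$ be the finite set of $\chi$ with $f_\chi\ne0$. For a subset $P\subset X_\QQ$, put
\[R[G]_P\coloneqq\{f\in R[G]\mid\wt(f)\subset P\}.\]
\end{defi}
If $P$ is a convex cone, then $R[G]_P$ is a subalgebra. If $f(x)=\ell(xv)$ is a matrix coefficient of a representation $V$, and $p_\chi$ is the projection of $V$ onto its $\chi$-weight space, then
\begin{equation}\label{eq:coefficient}
f_\chi(g,h)=\ell(g\,p_\chi\,h\,v).
\end{equation}
In particular $\wt(f)$ consists of weights of $V$.

\begin{prop}\label{prop:base-change}
Let $C$ be a Weyl cone. Then $\ZZ[G]/\ZZ[G]_C$ is flat over $\ZZ$, and $\ZZ[G]_C\otimes R=R[G]_C$ for every ring $R$.
\end{prop}
\begin{proof}
\emph{Step 1: An upper bound.} Let $k$ be an algebraically closed field and let $P\subset X$ be finite and $W$-stable. We show by induction on $|P|$ that
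\begin{equation}\label{eq:bound}
\dim k[G]_P\le\sum_{\la\in P\cap X^+}d_\la^2.
\end{equation}
This is clear if $P$ is empty. Otherwise let $\la$ be a maximal element of $P$. It is dominant, since $P$ is $W$-stable. Consider the linear map $f\mapsto f_\la$ on $k[G]_P$.

Given $f\in k[G]_P$, let $V$ be the representation spanned by the translates $h\cdot f$ with $h\in G(k)$. Since $p_\chi(h\cdot f)=f_\chi(-,h)$, the set of weights of $V$ is exactly $\wt(f)$. Hence $\wt(f)$ is $W$-stable, and the kernel of our map is $k[G]_{P\setminus W\la}$.

No weight of $V$ is strictly greater than $\la$. The unipotent radical of $B$ raises weights and that of $B^-$ lowers them. So $b\,p_\la=\la(b)p_\la$ for $b\in B$, and $p_\la\,b'=\la(b')p_\la$ for $b'\in B^-$. As $f$ is a matrix coefficient of $V$, formula \eqref{eq:coefficient} shows that $f_\la\in E\otimes E'$, where
\begin{align*}
E&=\{\varphi\in k[G]\mid\varphi(gb)=\la(b)\varphi(g)\text{ for }b\in B\},\\
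E'&=\{\psi\in k[G]\mid\psi(b'h)=\la(b')\psi(h)\text{ for }b'\in B^-\}.
\end{align*}
Right translation by a representative of $w_0$ identifies $E$ with $H^0_k(-w_0\la)$, and inversion identifies $E'$ with $H^0_k(\la)$. By Theorem \ref{thm:Weyl}, the image of our map has dimension at most $d_\la^2$. This proves \eqref{eq:bound}.

\emph{Step 2: The bound is attained over $\ZZ$.} Fix a $W$-invariant Euclidean norm and $n\ge0$, and take $P=\{\chi\in C\cap X\mid \|\chi\|\le n\}$. By convexity, $P$ contains all weights of $V_\la$ for each $\la\in P\cap X^+$. So the matrix entries of these $V_\la$, in chosen bases, lie in $\ZZ[G]_P$. They are linearly independent by the theorem of Burnside and Frobenius--Schur. Thus the free abelian group $\ZZ[G]_P$ has rank at least the right side of \eqref{eq:bound}.

The quotient $\ZZ[G]/\ZZ[G]_P$ embeds in $\bigoplus_{\chi\in X\setminus P}\ZZ[G\times G]$, so it is torsion free. Hence $\ZZ[G]_P\otimes k\to k[G]_P$ is injective, and it is bijective by \eqref{eq:bound}. Taking the union over $n$ gives $\ZZ[G]_C\otimes k=k[G]_C$.

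\emph{Step 3: Arbitrary rings.} The map
\[\theta\colon\ZZ[G]/\ZZ[G]_C\to\bigoplus_{\chi\in X\setminus C}\ZZ[G\times G],\qquad f\mapsto(f_\chi)_\chi,\]
is injective with free target, so its source is flat. By Step 2 with $k=\overline{\FF}_p$, it remains injective modulo each prime $p$. So its cokernel is torsion free, and $\theta\otimes R$ is injective for every ring $R$. Therefore $\ZZ[G]_C\otimes R$ is a submodule of $R[G]$, equal to the kernel of $f\mapsto(f_\chi)_{\chi\notin C}$.
\end{proof}

\begin{prop}\label{prop:normalization}
Let $R$ be $\ZZ$ or a field. Let $V$ be a representation of $G$ over $R$ such that $A(V)$ and $R[G]$ have the same fraction field $K$, and let $C$ be the cone generated by the weights of $V$. Then $R[G]_C$ is the normalization of $A(V)$.
\end{prop}
\begin{proof}
The rings $R[G]$ and $R[G\times G]$ are normal domains, by smoothness. Write $C$ as an intersection of rational half-spaces $H$. Each $R[G\times G][H\cap X]$ has the form $R[G\times G][t_1,t_2^{\pm1},\dots,t_r^{\pm1}]$, so it is integrally closed in $R[G\times G][X]$. Intersecting over $H$ and pulling back along \eqref{eq:expansion}, we see that $R[G]_C$ is integrally closed in $R[G]$, hence in $K$. It contains $A(V)$ by \eqref{eq:coefficient}, so it contains the normalization of $A(V)$.

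By (F1) the normalization is noetherian, so it is an intersection of discrete valuation rings with fraction field $K$. It remains to show that $R[G]_C\subset O$ for each such ring $O$. Let $\gamma\in G(K)$ be the generic point, so that $f(\gamma)=f$ for $f\in R[G]$. By Theorem \ref{thm:Cartan}, write $\gamma=gth$ with $g,h\in G(O)$ and $t\in T(K)$.

Since $A(V)\subset O$, the element $\gamma$ maps $V\otimes_RO$ into itself, and hence so does $t$. Thus $\chi(t)\in O$ for all weights $\chi$ of $V$. The same then holds for all $\chi\in C\cap X$, because a positive multiple of such a $\chi$ is a sum of weights of $V$. For $f\in R[G]_C$ we conclude that
\[f=f(\gamma)=\sum_{\chi\in C\cap X}f_\chi(g,h)\,\chi(t)\in O.\qedhere\]
\end{proof}

\subsection{Construction of split reductive monoids}
\begin{theo}\label{thm:existence}
Let $C$ be a Weyl cone. Then $\M_C\coloneqq\Spec\ZZ[G]_C$, with the natural map $\iota_C\colon G\to\M_C$, is a rigidified reductive $G$-monoid over $\ZZ$. For every field $k$, the image of the restriction map $k[\M_C]\to k[T]$ is $k[C\cap X]$.
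\end{theo}
\begin{proof}
Put $A=\ZZ[G]_C$. It is torsion free, hence flat.

\emph{Step 1: Finiteness and fibers.} Choose finitely many $\la_i\in C\cap X^+$ whose $W$-orbits generate $C$. The weights of $V'=\bigoplus_iV_{\la_i}$ then generate $C$. Let $\nu$ be the character $\det V'$ of $G$. Its weight is the sum of the weights of $V'$ with multiplicities, so it lies in the interior of $C$. By \eqref{eq:generating-rep}, choose $V''$ with $A(V'')=\ZZ[G]$. For large $n$ the weights of $V''\otimes\nu^n$ lie in $C$. Then the weights of $V=V'\oplus(V''\otimes\nu^n)$ generate $C$, and
\begin{equation}\label{eq:localization}
\nu\in A(V)\subset A\subset\ZZ[G]=A(V)[\nu^{-1}].
\end{equation}
By Proposition \ref{prop:normalization} and (F1), the ring $A$ is finitely generated over $\ZZ$. For a field $k$ we have $A\otimes k=k[G]_C$ by Proposition \ref{prop:base-change}. This is a normal domain by Proposition \ref{prop:normalization} applied to $V\otimes k$.

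\emph{Step 2: Product and units.} Let $f\in A$ and let $y\in G(R)$ for a ring $R$. By \eqref{eq:expansion}, the functions $x\mapsto f(xy)$ and $x\mapsto f(yx)$ lie in $R[G]_C=A\otimes R$. Taking for $y$ the universal point, over $R=\ZZ[G]$, we obtain
\[\Delta(f)\in(A\otimes\ZZ[G])\cap(\ZZ[G]\otimes A)=A\otimes A.\]
The equality holds because $A\otimes(\ZZ[G]/A)\to\ZZ[G]\otimes(\ZZ[G]/A)$ is injective, by the flatness of $\ZZ[G]/A$. So $A$ is a sub-bialgebra and $\M_C$ is a monoid. By \eqref{eq:localization}, $G$ is the open submonoid on which $\nu$ is invertible. Since $\Delta(\nu)=\nu\otimes\nu$ and $\nu(1)=1$, the function $\nu$ is invertible on every unit of $\M_C$. Hence $\M_C^\times=G$.

\emph{Step 3: Restriction to the torus.} Setting $g=h=1$ in \eqref{eq:expansion} shows that $k[G]_C$ restricts into $k[C\cap X]$. Conversely, let $\chi\in C\cap X$, with dominant conjugate $\la$. Choose $v\in V_\la\otimes k$ of weight $\chi$ and a linear form $\ell$ with $\ell(v)=1$. Then $x\mapsto\ell(xv)$ lies in $k[G]_C$ and restricts to $\chi$.
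\end{proof}

\subsection{Local classification of split reductive monoids}
\begin{theo}\label{thm:local}
Let $(\M,\iota)$ be a rigidified reductive $G_S$-monoid over any scheme $S$. Then each point of $S$ has an open neighborhood over which $(\M,\iota)$ is isomorphic to the base change of $(\M_C,\iota_C)$ for some Weyl cone $C$.
\end{theo}
\begin{proof}
We may assume that $S=\Spec R$. By Lemma \ref{lem:subalgebra} we regard $A=R[\M]$ as a subalgebra of $R[G]$. Right translation by $T$ defines a grading $A=\bigoplus_{\chi\in X}A^\chi$, which is compatible with base change. By the \emph{weights} of $A$ we mean the $\chi$ with $A^\chi\neq0$.

\emph{Step 1: Algebraically closed fields.} Suppose that $R=k$ is an algebraically closed field, and let $C$ be the cone generated by the weights of $A$. We claim that $C$ is a Weyl cone and that $A=k[G]_C$.

Take $V\subset A$ as in \eqref{eq:generating-rep}, so that $A(V)=A$. Since $V$ generates $A$, its weights generate $C$. They form a finite $W$-stable set. They span $X_\QQ$ because $T\to\M\to\End(V)$ is a monomorphism. So $C$ is a Weyl cone. The ring $A$ is normal, and it has the same fraction field as $k[G]$ because $G$ is open in $\M$. Hence $A=k[G]_C$ by Proposition \ref{prop:normalization}.

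\emph{Step 2: The cone is locally constant.} Now let $R$ be arbitrary. For a prime $\fq$ of $R$, let $\Lambda(\fq)$ be the set of weights of $A\otimes_R\kappa(\fq)$. Fix a basis of the free module $R[G]$. For $f\in R[G]$, let $c(f)\subset R$ be the ideal generated by its finitely many nonzero coordinates. Since $A\otimes_R\kappa(\fq)\to\kappa(\fq)[G]$ is injective,
\begin{equation}\label{eq:content}
\chi\in\Lambda(\fq)\iff c(f)\not\subset\fq\text{ for some }f\in A^\chi.
\end{equation}
Fix a prime $\fp$ and finitely many homogeneous generators $f_i\in A^{\chi_i}$ of the $R$-algebra $A$.

If $\chi_i\in\Lambda(\fp)$, then \eqref{eq:content} shows that $\chi_i\in\Lambda(\fq)$ for all $\fq$ near $\fp$.

If $\chi_i\notin\Lambda(\fp)$, we claim that $f_i$ vanishes over a neighborhood of $\fp$. Put $I=c(f_i)$. The map $A/IA\to(R/I)[G]$ is injective and kills $f_i$, so $f_i\in IA$. Taking homogeneous components gives $f_i\in IA^{\chi_i}$. By \eqref{eq:content}, all coordinates of all elements of $A^{\chi_i}$ lie in $\fp$. Hence $I\subset\fp I$. By Nakayama's lemma the finitely generated ideal $I$ vanishes near $\fp$, as claimed.

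Replace $S$ by a small affine neighborhood of $\fp$ and discard the generators of the second kind. Let $C$ be the cone generated by the remaining $\chi_i$. All weights of $A$ now lie in $C$, and each $\Lambda(\fq)$ contains the remaining $\chi_i$. So each $\Lambda(\fq)$ generates $C$. By Step 1, $C$ is a Weyl cone and
\begin{equation}\label{eq:fibers}
A\otimes_Rk=k[G]_C\qquad\text{for every algebraically closed field $k$ over $R$.}
\end{equation}

\emph{Step 3: Comparison.} Let $f\in A$. Write $\Delta(f)=\sum_ja_j\otimes b_j$ with $b_j\in A$, $a_j\in A^{\mu_j}$ and $\mu_j\in C$. Then
\[f(gth)=\sum_ja_j(g)\,b_j(h)\,\mu_j(t).\]
Thus $A\subset R[G]_C$, and $R[G]_C=R[\M_C]$ by Proposition \ref{prop:base-change}. The resulting morphism $\M_{C,S}\to\M$ is an isomorphism by \eqref{eq:fibers} and (F2). So $A=R[\M_C]$ inside $R[G]$, and we conclude by Lemma \ref{lem:subalgebra}(2).
\end{proof}

\section{Scheme of Weyl cones}\label{sec:cone-scheme}
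Let $G$ be a reductive group scheme over $S$. We recall the construction of \cite{Chi}, together with the structure theory on which it rests \cite[XXII.2.3, XXII.2.8, XXIII.4.1, XXIV.1.3, XXV.1.1]{SGA3}.

The scheme $S$ is a disjoint union of open subschemes on each of which $G$ has constant type. We work on one of them. There is then a split reductive group $G_0$ over $\ZZ$ such that $G$ is \'etale locally isomorphic to $G_{0,S}$. Thus
\[\cI\coloneqq\SheafIsom_S(G_{0,S},G)\]
is a right torsor under $\Aut_{G_0}$ for the \'etale topology, with a commuting left action of $\Aut_G$. Let $T_0\subset B_0$, $X$ and $W$ be the objects of \S\ref{sec:reps} for $G_0$. The quotient $\Out_{G_0}$ of $\Aut_{G_0}$ by the inner automorphisms is the constant group of automorphisms of the based root datum. So $\Aut_{G_0}$ acts on the constant scheme with fiber $\Cone^W(X_\QQ)$. Inner automorphisms act trivially, and an automorphism $\delta$ that preserves $(T_0,B_0)$ acts through $\chi\mapsto\chi\circ\delta^{-1}$.

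\begin{defi}
The \emph{scheme of Weyl cones} of $G$ is the contracted product
\[\CW\coloneqq\cI\times^{\Aut_{G_0}}\underline{\Cone^W(X_\QQ)}_S.\]
When the type of $G$ is not constant, take the disjoint union over all types.
\end{defi}
One obtains the same sheaf by first pushing $\cI$ out to $\Out_{G_0}$, as is done in \cite{Chi}. It is an \'etale locally constant sheaf of posets with an action of $\Aut_G$. It is represented by an \'etale $S$-scheme, because descent is effective for separated, locally quasi-finite morphisms \cite[Tag 02W8]{Stacks}.

Let $\Spec k\to S$ be a geometric point and let $T\subset G_k$ be a maximal torus. Choose a Borel subgroup $B\supset T$ and $\phi\in\cI(k)$ carrying $(T_0,B_0)$ to $(T,B)$. Then
\begin{equation}\label{eq:fiber-cone}
[\phi,C]\mapsto(\phi^{-1})^*C
\end{equation}
identifies the $k$-points of $\CW$ with the Weyl cones in $X^*(T)_\QQ$. This does not depend on $\phi$, by the description of the action above. It does not depend on $B$, since the cones are $W$-stable.

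\section{The general classification theorem}\label{sec:general}
\begin{theo}[Chi]\label{thm:main}
Let $G$ be a reductive group scheme over a nonempty scheme $S$. The presheaf $\Mon_G^\circ$ is represented by an $S$-scheme with an action of $\Aut_G$. There is a unique $\Aut_G$-equivariant isomorphism of $S$-schemes
\[\mathbf{C}\colon\Mon_G^\circ\xrightarrow{\sim}\CW\]
with the following properties.
\begin{enumerate}
\item It is an isomorphism of posets on $S'$-points, for every $S$-scheme $S'$.
\item Let $\Spec k\to S$ be a geometric point, $T\subset G_k$ a maximal torus, and $(\M,\iota)\in\Mon_G^\circ(k)$. View $\mathbf{C}(\M,\iota)$ as a cone in $X^*(T)_\QQ$ by \eqref{eq:fiber-cone}. Then the schematic closure of $\iota(T)$ in $\M$ is the toric embedding $\Spec k[\mathbf{C}(\M,\iota)\cap X^*(T)]$ of $T$. In particular, $\mathbf{C}(\M,\iota)$ is generated by the characters that extend to this closure.
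\end{enumerate}
Consequently, for every $S$-scheme $S'$, the set $\Mon_G(S')$ is in canonical bijection with the set of $\Aut_G(S')$-orbits on $\Hom_S(S',\CW)$.
\end{theo}
\begin{proof}
Both sides are \'etale sheaves (Lemma \ref{lem:subalgebra}), so we may assume that $G$ has constant type. We use the notation of \S\ref{sec:cone-scheme}. Note that two $S$-morphisms from a scheme to an \'etale $S$-scheme are equal if they agree on points with values in algebraically closed fields, because their equalizer is an open subscheme.

\emph{Step 1: The split group.} By Theorem \ref{thm:existence}, the rule $C\mapsto(\M_C,\iota_C)$ defines a map of sheaves
\[m\colon\underline{\Cone^W(X_\QQ)}_S\to\Mon^\circ_{G_{0,S}}.\]
It is locally surjective by Theorem \ref{thm:local}. Over a nonempty $S$-scheme $S'$ we have $\cO_{S'}[\M_{C'}]\subset\cO_{S'}[\M_C]$ if and only if $C'\subset C$. Indeed, ``if'' holds by definition. For ``only if'', pass to a residue field, restrict to $T_0$, and apply Theorem \ref{thm:existence}. Hence $m$ is an isomorphism of sheaves of posets.

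We check that $m$ is $\Aut_{G_0}$-equivariant. It suffices to do so over an algebraically closed field $k$. There, each automorphism is the product of a conjugation by an element of $G_0(k)$ and an automorphism $\delta$ preserving $(T_0,B_0)$. A conjugation extends to every $G_0$-monoid, so it acts trivially on both sides. The subalgebra attached to $(\M_C,\iota_C\circ\delta^{-1})$ is $\{f\circ\delta^{-1}\mid f\in k[G_0]_C\}$. By \eqref{eq:expansion},
\[\wt(f\circ\delta^{-1})=\{\chi\circ\delta^{-1}\mid\chi\in\wt(f)\},\]
so this subalgebra is $k[G_0]_{\delta\cdot C}$, as required.

\emph{Step 2: Twisting.} By the equivariance of $m$, the formula
\[[\phi,C]\mapsto(\M_C,\iota_C\circ\phi^{-1})\]
defines a map of sheaves $\CW\to\Mon_G^\circ$. It is $\Aut_G$-equivariant by inspection. Wherever $\cI$ has a section, that section identifies this map with $m$. Since $\cI$ has sections \'etale locally, the map is an isomorphism of sheaves of posets. Let $\mathbf{C}$ be its inverse. This proves representability and (1).

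\emph{Step 3: Geometric points and uniqueness.} In the situation of (2), choose $\phi$ as in \eqref{eq:fiber-cone} and write $\mathbf{C}(\M,\iota)=[\phi,C]$. Then $(\M,\iota)\cong(\M_{C,k},\iota_C\circ\phi^{-1})$, and the closure of $\iota(T)$ is the closure of $T_0$ in $\M_{C,k}$. The latter is $\Spec k[C\cap X]$ by Theorem \ref{thm:existence}, which gives (2). Property (2) determines $\mathbf{C}$ on geometric points, so $\mathbf{C}$ is unique. The last assertion follows from \eqref{eq:orbits}.
\end{proof}

\section{Two examples}\label{sec:examples}
\subsection{Matrix monoids}
Let $G=\GL_n$ and let $V$ be the standard representation. Its weights generate $C=\QQ_{\ge0}^n$, and $A(V)=\ZZ[x_{ij}]$ is normal. By Proposition \ref{prop:normalization}, $\ZZ[G]_C=\ZZ[x_{ij}]$. So $\M_C$ is the monoid of $n\times n$ matrices.

\subsection{The Vinberg monoid}
Let $G$ be split over $\ZZ$, and let $G_{\mathrm{enh}}$ be the quotient of $T\times G$ by the antidiagonal copy of the center of $G$. Its weights are the pairs $(\mu,\chi)\in X\oplus X$ with $\mu-\chi$ in the root lattice. The cone $C$ of the Vinberg monoid \cite{Chi} has as lattice points the pairs with $w\chi\le\mu$ for all $w\in W$. For $\mu\in X$ and $f\in\ZZ[G]$, the function $\mu\otimes f$ on $T\times G$ satisfies $\wt(\mu\otimes f)=\{\mu\}\times\wt(f)$. Therefore
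\[\ZZ[G_{\mathrm{enh}}]_C=\bigoplus_{\mu\in X}\mu\otimes\ZZ[G]_{P(\mu)},\qquad P(\mu)=\{\chi\in X\mid w\chi\le\mu\text{ for all }w\in W\}.\]
This exhibits the coordinate ring of the Vinberg monoid as a Rees algebra; compare \cite[\S2.1]{Nath}.

\end{document}
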